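\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the Scopes classification]{A short proof of the Scopes classification for Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chuang and Tan determined when no multipartition in a block of an Ariki--Koike algebra has an addable node of a given residue. They deduced that Scopes equivalence classes are classified by moving vectors, Scopes vectors and pyramid numbers. We give a short elementary proof of both theorems, including the correspondence of Specht modules. It starts from the description of blocks by residues and consists of a double count, a greedy construction and a descent. The same argument covers core blocks.
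\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Known results}
Scopes \cite{Sc} introduced her equivalences for blocks of symmetric groups, and Richards \cite{Ri} classified the equivalence classes in level one by pyramids. In higher level, Li, Qi and Tan \cite{LQT} classified the classes of core blocks, using the moving vectors of Li and Qi. Chuang and Tan \cite{CT} then treated all blocks. Their two main theorems are a criterion for a single Scopes move \cite[Theorem 3.9]{CT} and the classification of non-core blocks \cite[Theorem 3.21]{CT}.

There is also a Lie-theoretic approach. Webster \cite[Theorem A]{We} showed that the Scopes classes in the orbit of a dominant weight correspond to the chambers of a finite hyperplane arrangement, modulo the stabiliser of the weight. Lin and Qin \cite{LinQin} describe the walls of this arrangement in all untwisted affine types and count the classes in types $A$ and $C$.

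\subsection*{What is new}
The contribution of this note is a simpler proof of the two theorems of \cite{CT}. It uses no result of \cite{CT}, \cite{LQT} or \cite{LinQin}, nor Webster's chamber theorem. There are three simplifications.

\begin{enumerate}
\item Counting the beads in a quadrant by rows and by columns (Lemma \ref{count}) replaces the theory of cores, weights and moving vectors that \cite{CT} imports.
\item The criterion for a Scopes move takes a simpler form, Theorem \ref{A}(ii). It says that a node can be added somewhere in the block unless this would make an entry of the moving vector negative. Both directions come from moving one bead, together with a greedy construction (Lemma \ref{greedy}). In \cite{CT}, one direction is a four-case estimate, and the other is a reduction to the core-block theory of \cite{LQT}.
\item Two blocks with the same invariants are joined directly, by moves that decrease a sum of squares (Proposition \ref{descent}). This removes the Scopes-initial blocks of \cite{CT} and the proof of their uniqueness, which takes all of \cite[\S3.3]{CT}.
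\end{enumerate}

A derivation from the Lie-theoretic approach would need the identification of blocks with the weights of an integrable module, the description of those weights, and the chamber theorem. It would then still need a translation into moving vectors and pyramid numbers. We work with the latter from the start.

Several ideas are borrowed. The abacus below is a periodic drawing of Uglov's level-rank duality \cite{Ug}. Lemma \ref{greedy} is an abacus form of the classical fact that dominant weights below the highest weight are weights \cite[\S11.2]{Ka}; compare \cite[Corollary 3.8]{LQT}. Proposition \ref{descent} is an integer form of the convexity argument used by Webster \cite[Lemma 2.1]{We}. We prove everything we need from these ideas.

\section{Definitions and statements}

Fix $e\ge2$ and $\ell\ge1$. Intervals are intervals of integers, and $[a,b]$ is empty if $a>b$. We write $a_+=\max(a,0)$, and $\mathbf 1(P)$ for the indicator of a statement $P$.

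\subsection*{$\beta$-sets}
A \emph{$\beta$-set} is a subset of $\Z$ that contains all sufficiently negative integers and no sufficiently positive ones. Its elements are \emph{beads}. Each $\beta$-set is uniquely of the form
\[
S=\beta_s(\mu)=\{\mu_a-a+s: a\ge1\},
\]
where $\mu$ is a partition and $s\in\Z$ is the \emph{charge}. The node $(a,b)$ of $\mu$ has \emph{content} $b-a+s$. Let $N_k(S)$ be the number of nodes of content $k$. Adding a node of content $k$ moves a bead from $k-1$ to $k$. By induction from the empty partition,
\begin{equation}\label{beta}
|S\cap\Z_{\ge k}|=(s-k)_++N_k(S),\qquad
|\Z_{<k}\setminus S|=(k-s)_++N_k(S).
\end{equation}
In particular, $N_k(S)=0$ if $S\supseteq\Z_{<k}$, and no $\beta$-set is contained in one of smaller charge.

\subsection*{Blocks}
Fix a multicharge $t\in\Z^\ell$. The $i$th component of an $\ell$-partition $\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ is given charge $t_i$. A \emph{$j$-node} is a node of content congruent to $j$ modulo $e$. Permuting the components and changing the $t_i$ by multiples of $e$ does not affect this notion. So we assume, as in \cite{CT}, that
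\begin{equation}\label{dominant}
t_1\le t_2\le\dots\le t_\ell\le t_1+e .
\end{equation}

Two $\ell$-partitions lie in the same \emph{block} if they have the same number of $j$-nodes for every $j$. Let $s_j\lambda$ be obtained from $\lambda$ by adding all addable $j$-nodes and removing all removable ones. We shall see that $s_j$ permutes the blocks. The step from $B$ to $s_jB$ is a \emph{Scopes move} if, in at least one of these two blocks, no $\ell$-partition has an addable $j$-node. Blocks joined by a chain of Scopes moves are \emph{Scopes equivalent}.

Two standard results give these notions their algebraic meaning. First, two Specht modules $S^\lambda$ and $S^\mu$ lie in the same block of the Ariki--Koike algebra with multicharge $t$ and quantum characteristic $e$ exactly when $\lambda$ and $\mu$ lie in the same block as defined above \cite{LM}. (For $q=1$ one takes the degenerate algebra \cite{Br}.) Second, a Scopes move gives a Morita equivalence taking $S^\lambda$ to $S^{s_j\lambda}$; see \cite[Theorem 6.4]{CR} and \cite[Lemma 3.1]{We}. Everything below is combinatorial.

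\subsection*{The abacus}
An \emph{abacus} is a set $X\subset\Z^2$ of beads such that
\begin{itemize}
\item $X$ is invariant under the translation $(j,k)\mapsto(j+e,k-\ell)$;
\item $(j,k)\in X$ when $\ell j+ek\ll0$, and $(j,k)\notin X$ when $\ell j+ek\gg0$.
\end{itemize}
Whenever we move a bead, we move all its translates with it. The \emph{rows} and \emph{columns} of $X$ are the $\beta$-sets
\[
R_k=\{j:(j+1,k)\in X\},\qquad C_j=\{k:(j,k)\in X\}.
\]
Their charges $r_k$ and $x_j$ satisfy $r_{k+\ell}=r_k-e$ and $x_{j+e}=x_j-\ell$. Any $\ell$ consecutive rows form a fundamental domain for the translation, as do any $e$ consecutive columns. Either family may therefore be prescribed freely, and determines $X$. Put
\[
c_j=\sum_{k\in\Z}N_j(R_k),\qquad n_k=\sum_{j\in\Z}N_k(C_j).
\]
By periodicity, $c_j$ counts the nodes of content $\equiv j\pmod e$ in any $\ell$ consecutive rows. Likewise $n_k$ counts the nodes of content $\equiv k\pmod\ell$ in any $e$ consecutive columns. We call $(r,c)$ the \emph{row data} and $(x,n)$ the \emph{column data} of $X$.

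We identify an $\ell$-partition $\lambda$ with the abacus having rows
\[
R_{\ell-i}=\beta_{t_i}(\lambda^{(i)})\qquad(1\le i\le \ell).
\]
Then $c_j$ is the number of $j$-nodes of $\lambda$, and \eqref{dominant} says that $r_{k-1}\ge r_k$ for all $k$. Define partitions $\lambda^{*(j)}$ by $C_j=\beta_{x_j}(\lambda^{*(j)})$.

A bead $ae+b$ of $\beta_{t_i}(\lambda^{(i)})$, with $0\le b<e$, gives the bead $a\ell+\ell-i$ of $C_{b+1}$. This is Uglov's rule. So $(\lambda^{*(1)},\dots,\lambda^{*(e)})$ is the dual $e$-partition of \cite{CT}, its multicharge is $(x_1,\dots,x_e)$, and $(n_{\ell-1},\dots,n_0)$ is the \emph{moving vector}. By Lemma \ref{count} below, $x$ and $n$ depend only on the block $B$ of $\lambda$.

\subsection*{The invariants}
Put
\[
m=\min_k n_k,\qquad I=\{k\in[0,\ell-1]:n_k=m\}.
\]
The blocks with $m=0$ are the \emph{core blocks}. Shifting all abaci by $(0,1)$ replaces $t$ by $(t_2,\dots,t_\ell,t_1+e)$, which still satisfies \eqref{dominant}, and shifts $n$ cyclically. So, as in \cite{CT}, we assume that $0\in I$ for the moving vector under consideration.

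Write $x_j=\ell y_j+z_j$ with $0\le z_j<\ell$. For $z,z'\in[0,\ell-1]$ put
\[
\eps(z,z')=\mathbf 1\bigl([z,z']\cap I\neq\emptyset\bigr).
\]
Equivalently, $\eps(z,z')=\mathbf 1(z\le \operatorname{ht}(z'))$, where $\operatorname{ht}(z')=\max\{i\in I:i\le z'\}$.

Let $\sigma=\sigma_B$ be the permutation for which $\sigma(1),\dots,\sigma(e)$ lists the indices $j\in[1,e]$ by increasing $y_j$, with ties broken by increasing $j$. Put $\zeta_B=(z_{\sigma(1)},\dots,z_{\sigma(e)})$. When $m>0$, this is the \emph{Scopes vector}. The \emph{pyramid numbers} are
\[
\pi_B(a,b)=\min\Bigl\{m,\ y_{\sigma(b)}-y_{\sigma(a)}-\mathbf 1\bigl(\sigma(a)>\sigma(b)\bigr)+\eps(z_{\sigma(a)},z_{\sigma(b)})\Bigr\}
\]
for $1\le a<b\le e$.

\begin{theorem}\label{A}
For a block $B$ and $j\in\Z$, the following are equivalent.
\begin{enumerate}
\item[(i)] No $\ell$-partition in $B$ has an addable $j$-node.
\item[(ii)] For some $k$, the interval $[x_j,x_{j+1}]$ contains more than $n_k$ integers congruent to $k$ modulo $\ell$.
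\item[(iii)] The interval $[x_j+m\ell,\,x_{j+1}]$ meets $I+\ell\Z$.
\item[(iv)] $y_{j+1}-y_j+\eps(z_j,z_{j+1})>m$.
\end{enumerate}
\end{theorem}

The equivalence of (i), (iii) and (iv) is \cite[Theorem 3.9]{CT}. The terms $\delta_{j0}$ appearing there are absorbed by our indexing, in which $x_0=x_e+\ell$ and $y_0=y_e+1$.

\begin{theorem}\label{B}
Each $s_j$ preserves the moving vector, so Scopes equivalent blocks have the same moving vector. Let $B$ and $B'$ be blocks with the same moving vector.
\begin{enumerate}
\item[(a)] Suppose $m>0$. Then $B$ and $B'$ are Scopes equivalent if and only if $\zeta_B=\zeta_{B'}$ and $\pi_B=\pi_{B'}$. In that case, any chain of Scopes moves from $B$ to $B'$ takes $\lambda\in B$ to the unique $\mu\in B'$ with
\[
\lambda^{*(\sigma_B(a))}=\mu^{*(\sigma_{B'}(a))}\qquad(1\le a\le e).
\]
\item[(b)] Suppose $m=0$. Then $B$ and $B'$ are Scopes equivalent if and only if, for each maximal interval $G$ in $[0,\ell-1]\setminus I$, the entries lying in $G$ form the same subword in $\zeta_B$ as in $\zeta_{B'}$.
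\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem 3.21]{CT}. Part (b) completes the classification of all blocks. For that case, \cite[Corollary 3.22]{CT} quotes \cite[Theorem 4.24]{LQT}, where the complete invariant is packaged as a single vector. We use the subwords instead and do not reproduce that packaging.

\section{Two lemmas on abaci}

For any integer sequences $x,n$ with $x_{j+e}=x_j-\ell$ and $n_{k+\ell}=n_k$, put
\[
h_k(x,n)=\#\{j\in[1,e]:x_j\equiv k \bmod \ell\}+n_{k-1}-2n_k+n_{k+1}.
\]

\begin{lemma}\label{count}
Two abaci have the same row data if and only if they have the same column data. Moreover, every abacus satisfies
\begin{equation}\label{h}
r_{k-1}-r_k=h_k(x,n)\qquad(k\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $H(j,k)$ be the number of beads $(j',k')$ with $j'>j$ and $k'\ge k$; it is finite. Take $j,k\ll0$, so that the opposite quadrant $\{j'\le j,\ k'<k\}$ is full of beads. Then $N_j(R_{k'})=0$ for $k'<k$, and $N_k(C_{j'})=0$ for $j'\le j$. Counting by rows and by columns with \eqref{beta} therefore gives
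\begin{equation}\label{double}
c_j+\sum_{k'\ge k}(r_{k'}-j)_+\;=\;H(j,k)\;=\;n_k+\sum_{j'>j}(x_{j'}-k)_+ .
\end{equation}

So the row data determine $H(j,k)$ for $j,k\ll0$. Conversely, these values determine the row data. Indeed, $H(j,k)-H(j,k+1)=r_k-j$ for $j,k\ll0$, which gives $r$ by periodicity, and then \eqref{double} gives $c$. The same holds for the column data, using $H(j-1,k)-H(j,k)=x_j-k$. This proves the first claim.

Now compute $H(j,k-1)-2H(j,k)+H(j,k+1)$ from both sides of \eqref{double}. For $j,k\ll0$ we get
\[
r_{k-1}-r_k=n_{k-1}-2n_k+n_{k+1}+\#\{j'>j:x_{j'}=k\}.
\]
Letting $j\to-\infty$ gives \eqref{h} for $k\ll0$, and both sides of \eqref{h} have period $\ell$.
\end{proof}

Thus \emph{a block consists of all the abaci with its column data $(x,n)$}, and these data satisfy $h_k(x,n)\ge0$ for all $k$.

An $\ell$-partition has an addable $j$-node exactly when $C_j\not\subseteq C_{j+1}$. Adding such a node moves a bead along its row from $C_j$ to $C_{j+1}$. This preserves $x_1+\dots+x_e$, so that sum is the same for all blocks. The involution $s_j$ exchanges $C_{j'}$ and $C_{j'+1}$ for all $j'\equiv j\pmod e$. It therefore exchanges the corresponding entries of $x$ and preserves $n$. In particular it permutes the blocks.

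\begin{lemma}\label{greedy}
If $n_k\ge0$ and $h_k(x,n)\ge0$ for all $k$, then some abacus has column data $(x,n)$.
\end{lemma}

\begin{proof}
Putting the empty partition in every column gives an abacus with column data $(x,0)$. Suppose we have one with column data $(x,\nu)$, where $d=n-\nu$ is nonnegative and nonzero. Then
\[
h_k(x,\nu)=h_k(x,n)+(d_k-d_{k-1})+(d_k-d_{k+1}).
\]
There is a $k$ with $d_k>0$ and $h_k(x,\nu)>0$. If $d$ is not constant, take $k$ with $d_k$ maximal and $d_{k+1}<d_k$. If $d$ is constant, use $h_0+\dots+h_{\ell-1}=e>0$.

By \eqref{h}, the row $R_{k-1}$ has larger charge than $R_k$. So some column contains $k-1$ but not $k$. Moving that bead from $k-1$ to $k$ keeps $x$ and raises $\nu$ by one on the class of $k$ modulo $\ell$. Repeat until $\nu=n$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $\gamma_k$ be the number of integers in $[x_j,x_{j+1}]$ congruent to $k$ modulo $\ell$.

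\subsection*{(i)$\Leftrightarrow$(ii)}
We must show that some abacus in $B$ has $C_j\not\subseteq C_{j+1}$ if and only if $n-\gamma\ge0$. If $x_j>x_{j+1}$, both statements hold. So let $x_j\le x_{j+1}$. Obtain $x'$ from $x$ by lowering $x_j$ by one and raising $x_{j+1}$ by one, periodically.

Consider any abacus with column charges $x$, and move a bead along its row from $C_j$ to $C_{j+1}$. The charges become $x'$. For each $p\in\Z$, the number $|C_j\cap\Z_{\ge p}|+|C_{j+1}\cap\Z_{\ge p}|$ is unchanged, while $(x_j-p)_++(x_{j+1}-p)_+$ increases by $\mathbf 1(x_j\le p\le x_{j+1})$. By \eqref{beta}, the two columns together lose exactly one node of each content in $[x_j,x_{j+1}]$. Hence
\begin{equation}\label{move}
\text{the move changes the column data by }\ (x,\nu)\longmapsto(x',\nu-\gamma).
\end{equation}
If such a move is possible in $B$, it follows that $n-\gamma\ge0$.

Conversely, suppose $n-\gamma\ge0$. With congruences modulo $\ell$,
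\[
\gamma_{k-1}-2\gamma_k+\gamma_{k+1}
=\mathbf 1(x_j-1\equiv k)-\mathbf 1(x_j\equiv k)+\mathbf 1(x_{j+1}+1\equiv k)-\mathbf 1(x_{j+1}\equiv k).
\]
Therefore $h_k(x',n-\gamma)=h_k(x,n)\ge0$. By Lemma \ref{greedy}, some abacus has column data $(x',n-\gamma)$. Since $x'_{j+1}>x'_j$, we can move one of its beads along its row from $C_{j+1}$ to $C_j$. The resulting abacus has $C_j\not\subseteq C_{j+1}$. By \eqref{move} its column data are $(x,n)$, so it lies in $B$.

\subsection*{(ii)$\Leftrightarrow$(iii)}
Condition (iii) says that $\gamma_i>m$ for some $i\in I$, and this implies (ii). Conversely, let $\gamma_k>n_k$ with $k\in[0,\ell-1]$. If $k\in I$, we are done. Otherwise $\gamma_k\ge m+2$. The entries of $\gamma$ differ by at most one, so $\gamma_i>m$ for every $i$.

\subsection*{(iii)$\Leftrightarrow$(iv)}
Since $0\in I$, the largest element of $I+\ell\Z$ not exceeding $x_{j+1}$ is $\ell y_{j+1}+\operatorname{ht}(z_{j+1})$. So (iii) says that
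\[
\ell\,(y_{j+1}-y_j-m)\ge z_j-\operatorname{ht}(z_{j+1}).
\]
The right side lies strictly between $-\ell$ and $\ell$. The inequality is therefore equivalent to $y_{j+1}-y_j-m\ge1-\eps(z_j,z_{j+1})$, which is (iv). \qed

\section{Proof of Theorem \ref{B}}

We have seen that each $s_j$ preserves $n$. From now on, all blocks have the same $n$.

\subsection*{Particles}
Represent column $j$ by a \emph{particle} with \emph{position} $ey_j+j$ and \emph{colour} $z_j$. Both depend only on $j$ modulo $e$. So a block gives $e$ coloured particles on $\Z$, one in each residue class modulo $e$. They determine $x$, and hence the block. Given $\lambda$ in the block, we let the particle of column $j$ carry the partition $\lambda^{*(j)}$.

Since $s_j$ exchanges columns $j$ and $j+1$, it acts as follows:
\begin{quote}
the particle at a position $\equiv j$ moves one step right, and the particle at a position $\equiv j+1$ moves one step left. Each keeps its colour and its partition.
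\end{quote}
By \eqref{h}, the number of particles of each colour is determined by $t$ and $n$. As $x_1+\dots+x_e$ is the same for all blocks, so is $y_1+\dots+y_e$. Hence the sum of the positions is the same for all our blocks.

\subsection*{Walls}
Number the particles $1,\dots,e$ in any order. Let $u=(u_1,\dots,u_e)$ list their positions and $(\zeta_1,\dots,\zeta_e)$ their colours, and put $\eps_{ab}=\eps(\zeta_a,\zeta_b)$. The point $u$ lies on none of the hyperplanes
\[
u_b-u_a=ke\qquad(a\ne b,\ k\in\Z).
\]
Call such a hyperplane a \emph{wall} if
\begin{equation}\label{wall}
\eps_{ba}-m\le k\le m-\eps_{ab}.
\end{equation}
This condition is unchanged under $(a,b,k)\mapsto(b,a,-k)$.

Suppose $s_j$ moves particle $a$ right and particle $b$ left. Then $u_b-u_a$ changes from $ke+1$ to $ke-1$, where $k=y_{j+1}-y_j$. The difference of any other pair of positions changes by at most one, so it cannot pass a multiple of $e$. Thus the step crosses exactly one hyperplane, namely $u_b-u_a=ke$. Theorem \ref{A}(iv), applied to the blocks before and after the step, shows that the step is a Scopes move if and only if $k+\eps_{ab}>m$ or $-k+\eps_{ba}>m$. In other words,
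\begin{equation}\label{key}
\text{a step is a Scopes move if and only if it crosses no wall.}
\end{equation}

\begin{proposition}\label{descent}
Two blocks $B$ and $B'$ are Scopes equivalent if and only if their particles can be numbered so that corresponding particles have the same colour and no wall separates the position vectors $u$ and $u'$.
\end{proposition}

\begin{proof}
Given a chain of Scopes moves, carry any numbering of the particles of $B$ along it and apply \eqref{key}.

Conversely, take such numberings and put $d=u'-u$. We use induction on $\sum_a d_a^2$. If $d=0$, then $B=B'$. Otherwise $d$ is not constant, because its entries sum to zero. Going once round the residues modulo $e$, we find particles $a$ and $b$ with
\[
u_b\equiv u_a+1\pmod e\qquad\text{and}\qquad d_a>d_b .
\]
Write $u_b-u_a=ke+1$. Then $u'_b-u'_a=ke+1-(d_a-d_b)$. This is not a multiple of $e$, so $d_a-d_b\ge2$ and $u'_b-u'_a<ke$. The hyperplane $u_b-u_a=ke$ thus separates $u$ from $u'$, so it is not a wall.

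By \eqref{key}, the step that moves $a$ right and $b$ left is a Scopes move. It crosses no wall, so the hypothesis persists. It replaces $(d_a,d_b)$ by $(d_a-1,d_b+1)$, which lowers the sum of squares by $2(d_a-d_b-1)>0$.
\end{proof}

It remains to read off the invariants. For $i,j\in[1,e]$ we have $ey_i+i<ey_j+j$ exactly when $(y_i,i)$ precedes $(y_j,j)$ lexicographically. So $\sigma_B$ lists the particles from left to right, and $\zeta_B$ lists their colours in that order.

\subsection*{The case $m>0$}
By \eqref{wall}, every hyperplane $u_a=u_b$ is a wall. Numberings as in Proposition \ref{descent} must therefore put the particles of $B$ and $B'$ in the same order. After a common renumbering, both run from left to right. The condition on colours then reads $\zeta_B=\zeta_{B'}$.

With this numbering, let $a<b$ and put
\[
f=\Bigl\lfloor\frac{u_b-u_a}{e}\Bigr\rfloor
=y_{\sigma(b)}-y_{\sigma(a)}-\mathbf 1\bigl(\sigma(a)>\sigma(b)\bigr)\ \ge0 .
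\]
We have $u_b-u_a>ke$ if and only if $k\le f$. The range \eqref{wall} contains $0$, so the largest $k$ in that range with $u_b-u_a>ke$ is
\[
\min(f,\,m-\eps_{ab})=\pi_B(a,b)-\eps_{ab}.
\]
Hence, given $\zeta_B=\zeta_{B'}$, no wall separates $u$ and $u'$ if and only if $\pi_B=\pi_{B'}$. This proves the classification in (a).

Along a chain of Scopes moves no wall is crossed, so no particle overtakes another. The $a$th particle from the left therefore carries the same partition throughout. This is the stated relation between $\lambda$ and $\mu$. It determines $\mu$, because an abacus is determined by its columns.

\subsection*{The case $m=0$}
Now \eqref{wall} holds exactly when $k=0$ and $\eps_{ab}=\eps_{ba}=0$. The latter condition says that $\zeta_a$ and $\zeta_b$ lie in the same maximal interval $G$ of $[0,\ell-1]\setminus I$. So Proposition \ref{descent} asks for a colour-preserving matching of the particles of $B$ and $B'$ that preserves, for each $G$, the order of the particles with colours in $G$. The particles with colours in $I$ can always be matched, since each colour occurs equally often in $B$ and $B'$. Such a matching therefore exists exactly when the subwords in (b) agree. \qed

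\begin{example}
Take $e=3$, $\ell=2$, $t=(0,1)$ and $n_0=n_1=1$, so that $m=1$ and $I=\{0,1\}$. The blocks with $(x_1,x_2,x_3)$ equal to $(-1,0,2)$, $(2,-1,0)$ and $(1,0,0)$ all have Scopes vector $(1,0,0)$. Their particles are at $(-2,2,6)$, $(-1,3,4)$ and $(1,2,3)$ respectively. The walls are
\[
u_2-u_1\in\{0,3\},\qquad u_3-u_1\in\{0,3\},\qquad u_3-u_2=0 .
\]
No wall separates the first two blocks, and the descent joins them:
\[
(-2,2,6)\xrightarrow{\,s_2\,}(-2,3,5)\xrightarrow{\,s_1\,}(-1,3,4).
\]
The wall $u_2-u_1=3$ separates the third block from both, so it lies in a different class.
\end{example}

\end{document}
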